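# Thermal capacity and the largest adapted space for the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal V$ be the space of functions whose square is dominated, as a measure, by the classical thermal capacity. We prove that the Navier–Stokes bilinear operator is bounded on $\mathcal V$. We also prove that $\mathcal V$ contains every Banach space on which this operator is bounded, provided that the space is solid or embeds in the parabolic Morrey space $M^{2,5}$. Thus one explicit space contains all the solution spaces in Lemarié-Rieusset's extension of the Koch–Tataru theorem, and it cannot be enlarged within these classes. As an application we obtain global solutions for small initial data in $BMO^{-1}$ and small forces $\operatorname{div}\mathbb F+g$, where $\mathbb F$ is a measure dominated by capacity and $g\in L^1_tBMO^{-1}$.

## 1. Introduction

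### 1.1. Setting

Functions are real-valued, and functions on $(0,\infty)\times\mathbb R^3$ are extended by zero. Write $z=(t,x)\in\mathbb R^4$. The cylinders $Q_r(z)=(t-r^2,t+r^2)\times B_r(x)$ are the balls of the metric $d(z,z')=\max(|t-t'|^{1/2},|x-x'|)$. The operators $\nabla,\Delta,D$ act in $x$. Put
$$\Gamma(t,x)=1_{t>0}(4\pi t)^{-3/2}e^{-|x|^2/4t},\qquad GF=\Gamma*F,\qquad G^*F=\Gamma(-\,\cdot)*F.$$

Let $\sigma$ be smooth on $\mathbb R^3\setminus\{0\}$ and homogeneous of degree one, with $\sigma(-\xi)=\overline{\sigma(\xi)}$. The operator $T_\sigma=\sigma(D)G$ is convolution with a kernel $k_\sigma$ that vanishes for $t\le0$ and satisfies the standard bound
$$|k_\sigma(z)|\le C_\sigma\, d(z,0)^{-4}.\tag{1}$$

The mild form of the Navier–Stokes equations with divergence-free initial value $u_0$ and force $f$ is
$$u=a-\mathcal B(u,u),\qquad a=e^{t\Delta}u_0+G\mathbb Pf,\qquad \mathcal B(u,v)=G\mathbb P\operatorname{div}(u\otimes v).\tag{NS}$$
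Here $\mathbb P$ is the Leray projection and $(\operatorname{div}\mathbb F)_j=\sum_i\partial_iF_{ij}$. The entries of $G\mathbb P\operatorname{div}$ are operators $T_\sigma$.

A *path space* is a Banach space $\mathcal Y$ of functions on $(0,\infty)\times\mathbb R^3$ that embeds continuously in $L^2((0,T)\times\mathbb R^3,(1+|x|)^{-4}dt\,dx)$ for every $T$. This is the assumption used in [LR22] to give the equation a meaning. A path space is *adapted* if all the maps $(u,v)\mapsto T_\sigma(uv)$ are bounded on it. It is *solid* if $|v|\le|u|$ and $u\in\mathcal Y$ imply $v\in\mathcal Y$ and $\|v\|\le\|u\|$. We give $\mathcal Y^3$ the norm $(\sum\|u_i\|^2)^{1/2}$. If $\mathcal B$ has norm $\beta$ on $\mathcal Y^3$, the contraction principle solves (NS) whenever $4\beta\|a\|_{\mathcal Y}<1$.

For a signed Radon measure or a locally integrable function $F$, set
$$[F]_*=\sup_{z,r}r^{-3}|F|(Q_r(z)).$$
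The parabolic Morrey space $M^{p,5}$ is defined by $\sup_{z,r} r^{p-5}\int_{Q_r(z)}|u|^p<\infty$. In particular $\|u\|_{M^{2,5}}=[u^2]_*^{1/2}$.

### 1.2. Known results

Let $\mathcal Y_2$ be defined by $\sup_{T,x}T^{-3/2}\int_0^T\int_{B_{\sqrt T}(x)}u^2<\infty$. Koch and Tataru [KT] proved that
$$\mathcal Y_{KT}=\{u\in\mathcal Y_2:\ \sup_t\sqrt t\,\|u(t)\|_\infty<\infty\}$$
is adapted, and that $\|e^{t\Delta}u_0\|_{\mathcal Y_{KT}}\simeq\|e^{t\Delta}u_0\|_{\mathcal Y_2}\simeq\|u_0\|_{BMO^{-1}}$.

For singular forces, Lemarié-Rieusset [LR18] and Dao–Nguyen [DN] introduced the adapted multiplier space $\mathfrak M=\mathcal M(\dot H^{1/2,1}\to L^2)$. It is defined by
$$\|u\Phi\|_2^2\le C\int(|\tau|+|\xi|^2)|\widehat\Phi|^2\,d\tau\, d\xi\qquad(\Phi\in C_c^\infty(\mathbb R^4)).$$
It contains $M^{p,5}$ for $2<p\le5$, and hence the mixed-norm Morrey spaces later used for the velocity in [LR23]. It does not contain the Lei–Lin space $L^2_t\mathrm A$, where $\mathrm A=\mathcal F^{-1}L^1$; see [LL, LR22].

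The strongest result known to me that combines these theories is the main theorem of [LR22]. For $5<q<\infty$ and $p=2q/5$, let
$$\mathcal Y_{KT,q}=\Big\{u\in\mathcal Y_2:\ \sup_{T,x}T^{p/2-1}\big[1_{(T/2,T)\times B_{\sqrt T}(x)}|u|^p\big]_*<\infty\Big\}\supset\mathcal Y_{KT}.$$

**Theorem ([LR22, Theorem 2]).** *The maps $(u,v)\mapsto T_\sigma(uv)$ are bounded from $\mathcal Y_{KT,q}\times M^{2,5}$ to $\mathcal Y_{KT,q}$. Consequently, if $\mathcal Y\subset M^{2,5}$ is adapted, then (NS) has a global solution whenever $a$ is small in $\mathcal Y_{KT,q}+\mathcal Y$.*

The concrete spaces obtained there are $\mathcal Y_{KT,q}+\mathfrak M$ and $\mathcal Y_{KT,q}+M^{p,5}+L^2\mathrm A$. The same paper shows that $M^{2,5}$ itself is not adapted. It does not determine which functions belong to some adapted space.

### 1.3. New results

The thermal capacity of a bounded open set $O\subset\mathbb R^4$ is
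$$\operatorname{cap}(O)=\sup\{\nu(O):\ \nu\ge0\text{ has compact support in }O,\ G\nu\le1\}.$$
Taking the supremum over nonempty bounded open sets, define
$$[F]=\sup_O\frac{|F|(O)}{\operatorname{cap}(O)},\qquad \|u\|_{\mathcal V}=[u^2]^{1/2}.$$
Let $\mathcal V$ be the space of functions on $(0,\infty)\times\mathbb R^3$ with $\|u\|_{\mathcal V}<\infty$.

By scaling, $\operatorname{cap}(Q_r)=cr^3$, so $[F]_*\le c[F]$. Thus $\mathcal V$ is a solid path space embedded in $M^{2,5}$. Its norm is invariant under the Navier–Stokes scaling and under translations in space and time.

**Theorem 1 (boundedness).** *For every signed Radon measure $F$ on $\mathbb R^4$ with $[F]<\infty$,*
$$\|T_\sigma F\|_{\mathcal V}\le C_\sigma[F].$$
*In particular $\mathcal V$ is adapted, since $[uv]\le\|u\|_{\mathcal V}\|v\|_{\mathcal V}$.*

**Theorem 2 (maximality).** *There is an absolute constant $C$ with the following property. Let $\mathcal Y$ be a path space such that $\mathcal B$ is bounded on $\mathcal Y^3$, with norm $\beta$.*

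*(a) If $\|u\|_{M^{2,5}}\le\kappa\|u\|_{\mathcal Y}$ on $\mathcal Y$, then $\mathcal Y\subset\mathcal V$ and $\|u\|_{\mathcal V}\le C(\beta+\kappa)\|u\|_{\mathcal Y}$.*

*(b) If $\mathcal Y$ is solid, then $\mathcal Y\subset\mathcal V$ and $\|u\|_{\mathcal V}\le C\beta\|u\|_{\mathcal Y}$.*

No invariance of $\mathcal Y$ is assumed.

**Theorem 3 (global solutions).** *There is an absolute $\varepsilon_0>0$ such that, if $\|a\|_{\mathcal V}\le\varepsilon_0$, then (NS) has a global solution with $\|u\|_{\mathcal V}\le2\|a\|_{\mathcal V}$. It is unique in the ball $\|u\|_{\mathcal V}\le2\varepsilon_0$.*

*Suppose that $f=\operatorname{div}\mathbb F+g$, where $\mathbb F$ is a matrix of Radon measures supported in $\{t\ge0\}$, and $g$ is divergence-free and weakly measurable in time. Then*
$$\|a\|_{\mathcal V}\le C\Big(\|u_0\|_{BMO^{-1}}+[\mathbb F]+\int_0^\infty\|g(s)\|_{BMO^{-1}}\,ds\Big).\tag{2}$$

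**Theorem 4 (strict gain).** *For $5<q<\infty$, we have $\mathcal Y_{KT,q}+\mathfrak M+L^2_tL^\infty_x\subset\mathcal V$. Moreover, there are tensors $\mathbb F$ with $[\mathbb F]$ arbitrarily small for which the solution of Theorem 3, with $u_0=g=0$, lies in none of the spaces*
$$L^p_{\rm loc}((0,\infty)\times\mathbb R^3)+\mathfrak M+L^2_tL^\infty_x,\qquad p>2.$$
*In particular it lies in neither of the concrete spaces of [LR22].*

By Theorems 1 and 2, the union of all the spaces $\mathcal Y_{KT,q}+\mathcal Y$ allowed in [LR22] is exactly $\mathcal V$. Furthermore, if the contraction condition $4\beta\|a\|_{\mathcal Y}<1$ holds in any solid path space, then $\|a\|_{\mathcal V}\le C$. So the smallness condition in Theorem 3 is optimal for this method, up to an absolute constant.

Theorem 2 concerns boundedness of $\mathcal B$; it does not assert that (NS) has no solution when $a\notin\mathcal V$. Some hypothesis such as (a) or (b) is needed. Indeed, $\mathcal B$ vanishes on the space $L^2(e^{-t}dt)$ of functions of $t$ alone, and this space contains $1\notin\mathcal V$.

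**Related ideas.** The elliptic model for Theorem 1 is due to Maz'ya and Verbitsky [MV]. It was applied to the stationary Navier–Stokes equations by Phan and Phuc [PP]. The proof of Theorem 2 is motivated by the necessary conditions for elliptic Riccati equations in [HMV].

The parabolic results [LR18, DN] estimate $T_\sigma$ through the positive majorant in (1). The recent optimal theory for semilinear heat equations [DP] also rests on positive kernels. That approach cannot prove Theorem 1. The majorant sends $\delta_{t=0}\otimes dx$, a measure dominated by capacity, to $c|t|^{-1/2}\notin L^2_{\rm loc}$. We retain the cancellation through an energy identity, and localize it by a geometric estimate for capacity (Lemma 7).

## 2. Thermal capacity

We use two classical facts of heat potential theory; see [W]. Both also hold for $G^*$, by time reflection. Here $L_c^\infty$ denotes bounded functions with compact support.

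**(E) Equilibrium measure.** For each compact $K$ there is a measure $\nu\ge0$ supported in $K$ such that $G\nu\le1$ everywhere and $G\nu=1$ in the interior of $K$.

**(D) Domination.** Let $0\le f,g\in L_c^\infty$ and $c\ge0$. If $Gg\le c+Gf$ on $\operatorname{supp}g$, then this holds everywhere.

Fact (D) is the weak maximum principle: these potentials are continuous and vanish at infinity, and $Gg-Gf$ is a subsolution outside $\operatorname{supp}g$.

**Lemma 5.** *Let $O$ be bounded and open.*

*(a) Replacing $G$ by $G^*$ does not change $\operatorname{cap}(O)$. Thus capacity is invariant under time reflection.*

*(b) For each compact $K\subset O$ there is $0\le f\in C_c^\infty(O)$ with $Gf\le1$, $Gf=1$ on $K$, and $\int f\le\operatorname{cap}(O)$.*

*(c) If $f\ge0$ and $Gf\ge\lambda>0$ on $O$, then $\operatorname{cap}(O)\le\lambda^{-1}\int f$.*

*(d) For every measure $\mu\ge0$, $[\mu]\le\|G\mu\|_\infty$.*

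*Statements (b)–(d) also hold for $G^*$.*

*Proof.* For (b), apply (E) to a compact neighbourhood of $K$ in $O$ and mollify. If $\nu\ge0$ is supported in $K$ and $f$ is as in (b), then
$$\nu(K)=\int Gf\,d\nu=\int f\,G^*\nu\le\|G^*\nu\|_\infty\operatorname{cap}(O).$$
This inequality and its time reflection give (a), and then (d). For (c), let $\nu\ge0$ be compactly supported in $O$ with $G^*\nu\le1$. Then $\lambda\nu(O)\le\int Gf\,d\nu\le\int f$, and (a) applies. ∎

For $\Phi\in C_c^\infty(\mathbb R^4)$, set
$$\|\Phi\|_W^2=\|\nabla\Phi\|_2^2+\||D|^{-1}\partial_t\Phi\|_2^2.$$
The Fourier weight of this norm is $\omega=(\tau^2+|\xi|^4)/|\xi|^2$. The symbol of $G+G^*$ is $2/\omega$, and the symbol of $\nabla G$ has squared modulus $1/\omega$. Since $\omega$ is locally integrable and tempered, Fourier transforms of test functions are dense in $L^2(\omega)$. Hence, for $F,H\in L_c^\infty$,
$$\int F\,(G+G^*)H=2\int\nabla GF\cdot\nabla GH,\qquad \|\nabla GF\|_2=\sup_{\|\Phi\|_W\le1}\Big|\int F\Phi\Big|.\tag{3}$$
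In particular $\|\nabla GF\|_2^2=\int F\,GF$.

The connection between this norm and thermal capacity goes back to Pierre [P]. The next proof adapts Hansson's argument [H] for capacitary strong-type inequalities.

**Lemma 6.** *For $0\le V\in L^1_{\rm loc}(\mathbb R^4)$, let $A(V)$ be the best constant in*
$$\int V\Phi^2\le A(V)\|\Phi\|_W^2,\qquad\Phi\in C_c^\infty(\mathbb R^4).$$
*Then $\frac14[V]\le A(V)\le96[V]$. Consequently,*
$$\|\nabla GF\|_2^2\le96\,[F]\,\|F\|_1\qquad(F\in L_c^\infty).\tag{4}$$

*Proof.* If $F\in L_c^\infty$ and $|F|\le V$, then (3) and Cauchy–Schwarz give
$$\|\nabla GF\|_2^2\le A(V)\|F\|_1.\tag{5}$$
So (4) follows from the first assertion.

*Lower bound.* Take $K\subset O$ and $f$ as in Lemma 5(b), and let $F=1_K\min(V,N)$. We have $\|\nabla Gf\|_2^2=\int fGf\le\operatorname{cap}(O)$. By (3) and (5),
$$\|F\|_1\le\int F(G+G^*)f\le2\big(A(V)\|F\|_1\operatorname{cap}(O)\big)^{1/2}.$$
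Letting $N\to\infty$ and $K\uparrow O$ gives $[V]\le4A(V)$.

*Upper bound.* We first claim that each nonempty bounded open $O$ contains the support of some $0\le f\in L_c^\infty$ with
$$(G+G^*)f\le3,\qquad\int f\ge\tfrac14\operatorname{cap}(O).\tag{6}$$
Mollifying a nearly extremal measure gives $0\le h\in C_c^\infty(O)$ with $Gh\le1$ and $\int h\ge\frac12\operatorname{cap}(O)$. Since $\int hG^*h=\int hGh\le\int h$, the function $f=h1_{\{G^*h\le2\}}$ has at least half the mass of $h$. By (D), $G^*f\le2$ everywhere. This proves (6).

Given $\Phi$, choose $f_j$ satisfying (6) for each nonempty set $O_j=\{|\Phi|>2^j\}$. Over any finite set of these indices, put
$$f=\sum2^jf_j,\qquad J=\sum4^j\int f_j,\qquad F=f\operatorname{sgn}\Phi.$$
Then
$$\|\nabla GF\|_2^2\le\int fGf\le\sum_{i\le j}2^{i+j}\int f_j(G+G^*)f_i\le6J.$$
Also $J\le\int F\Phi\le(6J)^{1/2}\|\Phi\|_W$, so $J\le6\|\Phi\|_W^2$. Therefore
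$$\int V\Phi^2\le[V]\sum_j4^{j+1}\operatorname{cap}(O_j)\le96[V]\|\Phi\|_W^2.\qquad∎$$

The essential point in the next lemma is that the exponent $3/5$ is less than one.

**Lemma 7.** *Let $O$ be nonempty, bounded and open, and let $0<\theta<1$. Let $\Omega(\theta)$ be the union of all cylinders $Q$ with $|O\cap Q|>\theta|Q|$. Then $\Omega(\theta)$ is a bounded open set containing $O$, and*
$$\operatorname{cap}(\Omega(\theta))\le C\theta^{-3/5}\operatorname{cap}(O).$$

*Proof.* The cylinders in question meet $O$ and have volume less than $|O|/\theta$, so their union is bounded. It clearly contains $O$. Since capacity is defined using compactly supported measures, it suffices to bound the capacity of a finite union of such cylinders $Q_i=Q_{r_i}(t_i,x_i)$.

Put $Q_i^+=Q_{r_i}(t_i+3r_i^2,x_i)$. Then
$$\Gamma(z-z')\ge cr_i^{-3}\qquad(z\in Q_i^+,\ z'\in Q_i).\tag{7}$$
Since $\Gamma\le Cd(\cdot,0)^{-3}$ and $|Q_r|=cr^5$, every set $E$ of finite measure satisfies
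$$G1_E+G^*1_E\le C_0|E|^{2/5}.\tag{8}$$

Choose compact sets $E_i\subset O\cap Q_i$ with $|E_i|>\theta|Q_i|$. Lemma 5(b) gives $f\ge0$ with $Gf=1$ on $\bigcup E_i$ and $\int f\le\operatorname{cap}(O)$. By (8) and (D), for each $i$,
$$Gf\ge C_0^{-1}|E_i|^{-2/5}\,G1_{E_i}\quad\text{on }\mathbb R^4.$$
By (7), it follows that $Gf\ge c|E_i|^{3/5}r_i^{-3}\ge c'\theta^{3/5}$ on $Q_i^+$. Lemma 5(c) yields
$$\operatorname{cap}\Big(\bigcup Q_i^+\Big)\le C\theta^{-3/5}\operatorname{cap}(O).$$

We remove the time shift by repeating the argument backwards in time. Choose compact sets $E_i'\subset Q_i^+$ with $|E_i'|\ge\frac12|Q_i^+|$. Lemma 5(b) gives $g\ge0$ with $G^*g=1$ on $\bigcup E_i'$ and $\int g\le\operatorname{cap}(\bigcup Q_i^+)$. By (8), (D) and (7), $G^*g\ge c$ on every $Q_i$. Thus $\operatorname{cap}(\bigcup Q_i)\le C\operatorname{cap}(\bigcup Q_i^+)$. ∎

## 3. Morrey and BMO estimates

### 3.1. Consequences of the Morrey bound

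Suppose $[F]_*<\infty$. Summing over dyadic annuli gives
$$\int_{Q_{2r}(z_0)^c}d(z,z')^{-4}\,d|F|(z')\le C[F]_*\,r^{-1}\qquad(z\in Q_r(z_0)).\tag{9}$$
Since $d(\cdot,0)^{-4}$ is locally integrable, the convolution $T_\sigma F$ converges absolutely almost everywhere and belongs to $L^1_{\rm loc}$.

**Approximation.** Let $\rho_n\ge0$ be standard mollifiers and put $F_n=\rho_n*(1_{Q_n(0)}F)\in C_c^\infty$. Then $F_n\to F$ in distributions. By translation invariance, $[F_n]\le[F]$ and $[F_n]_*\le[F]_*$. By (9), $T_\sigma F_n-\rho_n*T_\sigma F\to0$ locally uniformly. Hence $T_\sigma F_n\to T_\sigma F$ in $L^1_{\rm loc}$, and also in $L^2_{\rm loc}$ if $T_\sigma F\in L^2_{\rm loc}$.

**A BMO bound.** For $F\in C_c^\infty$,
$$\sup_t\|GF(t,\cdot)\|_{BMO(\mathbb R^3)}\le C[F]_*.\tag{10}$$
To see this, fix $t$ and a ball $B_r(x)$, and put $F'=1_{Q_{2r}(t,x)}F$. Then $\|GF'(t)\|_{L^1(\mathbb R^3)}\le\|F'\|_1\le8r^3[F]_*$. By (9), $|\nabla G(F-F')(t,\cdot)|\le C[F]_*/r$ on $B_r(x)$. These two bounds control the mean oscillation on the ball.

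### 3.2. Two paraproduct estimates

In this subsection all functions are on $\mathbb R^3$. Choose a smooth real radial function $\chi$, supported in $\{1/2\le|\xi|\le2\}$, with $\sum_j\chi(2^{-j}\xi)^2=1$ for $\xi\ne0$. Put
$$P_j=\chi(2^{-j}D),\qquad\Delta_j=P_j^2,\qquad S_j=\sum_{k\le j}\Delta_k,\qquad\widetilde\Delta_j=\sum_{|k-j|\le2}\Delta_k.$$
Also put $h_j^*=2^{3j}(1+2^j|\cdot|)^{-4}*|h|$. We use the standard estimates
$$\|\nabla^kS_jb\|_\infty\le C_k2^{jk}\|b\|_{BMO}\qquad(k\ge1),\tag{11}$$
$$\sum_j\big\|h_j^*\,\psi(2^{-j}D)b\big\|_2^2\le C_\psi\|b\|_{BMO}^2\|h\|_2^2\qquad\big(\psi\in C_c^\infty(\mathbb R^3\setminus\{0\})\big).\tag{12}$$
Estimate (12) combines the Carleson measure property of $BMO$ with Carleson's embedding theorem; see [G, §3.3]. The following estimates are of Coifman–Meyer type.

**Lemma 8.** *Let $b\in\bigcap_sH^s(\mathbb R^3)$ and $\varphi\in C_c^\infty(\mathbb R^3)$.*

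*(a) If $m$ is smooth away from $0$ and homogeneous of degree zero, then*
$$\|\varphi\,m(D)\partial_lb-m(D)(\varphi\,\partial_lb)\|_2\le C_m\|b\|_{BMO}\|\nabla\varphi\|_2.$$

*(b) For every vector field $g\in L^2$,*
$$\Big|\int b\,\nabla\varphi\cdot g+\sum_j\int(S_{j-3}b)(P_j\varphi)(P_j\operatorname{div}g)\Big|\le C\|b\|_{BMO}\|\nabla\varphi\|_2\|g\|_2.$$

*Proof.* Use Bony's decomposition $hb=\pi(h,b)+\pi(b,h)+R(h,b)$, where
$$\pi(h,b)=\sum_jS_{j-3}h\,\Delta_jb,\qquad R(h,b)=\sum_j\Delta_jh\,\widetilde\Delta_jb.$$
The $j$-th term of $\pi$ has spectrum in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$. These terms are therefore almost orthogonal, and $\widetilde\Delta_j$ fixes the $j$-th one. The $j$-th term of $R$ is fixed by $S_{j+4}$. We claim that
$$\|hb-\pi(b,h)\|_2\le C\|b\|_{BMO}\|h\|_2,\tag{13}$$
$$\|\varphi\,\partial_lb-\pi(\varphi,\partial_lb)\|_2\le C\|b\|_{BMO}\|\nabla\varphi\|_2.\tag{14}$$

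For (13), the term $\pi(h,b)$ is bounded by almost orthogonality and (12). For $v\in L^2$,
$$\Big|\int R(h,b)v\Big|\le\sum_j\|\Delta_jh\|_2\,\|\widetilde\Delta_jb\,S_{j+4}v\|_2\le C\|h\|_2\|b\|_{BMO}\|v\|_2,$$
again by (12). For (14), the term $\pi(\partial_lb,\varphi)$ is bounded by almost orthogonality and (11). The term $R(\varphi,\partial_lb)=\sum_j(2^j\Delta_j\varphi)(2^{-j}\widetilde\Delta_j\partial_lb)$ is bounded by the preceding duality argument.

(a) The operator $m(D)$ is bounded on $L^2$ and on $BMO$. By (14), applied to $b$ and to $m(D)b$, it suffices to estimate
$$\pi(\varphi,m(D)\partial_lb)-m(D)\pi(\varphi,\partial_lb)=\sum_jc_j,$$
where
$$c_j(x)=\int 2^{3j}K(2^j(x-y))\big(S_{j-3}\varphi(x)-S_{j-3}\varphi(y)\big)\Delta_j\partial_lb(y)\,dy.$$
Here $K$ is the Schwartz-class kernel of $m(D)\widetilde\Delta_0$. By the mean value theorem,
$$|S_{j-3}\varphi(x)-S_{j-3}\varphi(y)|\le C|x-y|(1+2^j|x-y|)^4(\nabla\varphi)_j^*(y).$$
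Young's inequality gives $\|c_j\|_2\le C\|(\nabla\varphi)_j^*\,2^{-j}\Delta_j\partial_lb\|_2$. The $c_j$ are almost orthogonal, so (12) proves (a).

(b) Put $b_j=S_{j-3}b$ and $g_j=\widetilde\Delta_jg$. By (13), up to an admissible error, $\int b\nabla\varphi\cdot g$ equals
$$\sum_j\int b_j\nabla P_j^2\varphi\cdot g_j=-\sum_j\int P_j\varphi\;P_j\operatorname{div}(b_jg_j).$$
The kernel of $P_j\operatorname{div}$ has first absolute moment independent of $j$, and $P_jg_j=P_jg$. Hence, by (11),
$$\|P_j\operatorname{div}(b_jg_j)-b_jP_j\operatorname{div}g\|_2\le C\|\nabla b_j\|_\infty\|g_j\|_2\le C2^j\|b\|_{BMO}\|g_j\|_2.$$
Finally, $\sum_j2^j\|P_j\varphi\|_2\|g_j\|_2\le C\|\nabla\varphi\|_2\|g\|_2$. ∎

## 4. Proof of Theorem 1

By the approximation in §3.1 and Fatou's lemma, we may assume that $F\in C_c^\infty$ and $[F]\le1$.

**Step 1: the operator $\nabla G$.** Fix a nonempty bounded open set $O$. With the notation of Lemma 7, put $\Omega_0=\emptyset$ and $\Omega_k=\Omega(2^{-k})$ for $k\ge1$. These sets increase to $\mathbb R^4$. For $k\ge0$ define
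$$F_k=F1_{\Omega_{k+1}\setminus\Omega_k},\qquad w_k=\nabla GF_k.$$
Then $\nabla GF=\sum_kw_k$, and the sum is finite. By (4) and Lemma 7,
$$\|w_k\|_2^2\le96\operatorname{cap}(\Omega_{k+1})\le C2^{3k/5}\operatorname{cap}(O).\tag{15}$$

We claim that
$$\int_O|w_k|^2\le C2^{-k}\|w_k\|_2^2.\tag{16}$$
This is trivial for $k=0$. For $k\ge1$, the function $w_k$ solves the homogeneous heat equation in $\Omega_k\supset O$. Let $\delta(z)=d(z,\Omega_k^c)$. The interior estimate for the heat equation gives
$$|w_k(z)|^2\le C\delta(z)^{-5}\int_{Q_{\delta(z)/2}(z)}|w_k(z')|^2\,dz'\qquad(z\in O).$$
In this integral $\frac12\delta(z)<\delta(z')<\frac32\delta(z)$, and so $z\in Q_{2\delta(z')}(z')$. Integrating over $O$ and using Fubini's theorem, we get
$$\int_O|w_k|^2\le C\int_{\Omega_k}|w_k(z')|^2\,\frac{|O\cap Q_{2\delta(z')}(z')|}{|Q_{2\delta(z')}(z')|}\,dz'.$$
The cylinder $Q_{2\delta(z')}(z')$ is not contained in $\Omega_k$. By the definition of $\Omega_k$, the quotient is at most $2^{-k}$. This proves (16).

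Combining (15) and (16),
$$\|\nabla GF\|_{L^2(O)}\le C\sum_{k\ge0}2^{-k/5}\operatorname{cap}(O)^{1/2}.$$
Thus $\|\nabla GF\|_{\mathcal V}\le C$.

**Step 2: general symbols.** Write $\sigma(D)=\sum_lm_l(D)\partial_l$, where $m_l(\xi)=-i\xi_l\sigma(\xi)/|\xi|^2$. Let $U=GF$, which is a Schwartz function of $x$ at each time. For $\Phi\in C_c^\infty(\mathbb R^4)$, apply Lemma 8(a) with $b=U(t)$ and $\varphi=\Phi(t)$. By (10),
$$\|\Phi\,\sigma(D)U\|_2\le C_\sigma\big(\|\Phi\nabla U\|_2+\|\nabla\Phi\|_2\big).$$
By Step 1 and Lemma 6, the right side is at most $C_\sigma\|\Phi\|_W$. The other inequality of Lemma 6 now gives $\|T_\sigma F\|_{\mathcal V}\le C_\sigma$. ∎

## 5. Proof of Theorem 2

The following lemma is a converse to Step 1 above.

**Lemma 9.** *Suppose $[F]_*<\infty$ and $\nabla GF\in L^2_{\rm loc}(\mathbb R^4)$, where $\nabla GF$ means $(\nabla\Gamma)*F$. Then, for every $\Phi\in C_c^\infty(\mathbb R^4)$,*
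$$\Big|\int F\Phi^2\Big|\le C\|\Phi\|_W\big(\|\Phi\nabla GF\|_2+[F]_*\|\Phi\|_W\big).$$

*Proof.* By §3.1 we may assume $F\in C_c^\infty$. Put $U=GF$ and $g=\nabla\Delta^{-1}\partial_t\Phi$. Then $\operatorname{div}g=\partial_t\Phi$ and $\|g\|_2^2+\|\nabla\Phi\|_2^2=\|\Phi\|_W^2$. Since $F=\partial_tU-\Delta U$, integration by parts gives
$$\int F\Phi^2=2\int\Phi\nabla U\cdot(g+\nabla\Phi)+2\int U\,\nabla\Phi\cdot g.$$
The first term is bounded by $C\|\Phi\nabla U\|_2\|\Phi\|_W$.

For the second term, put $\Phi_j=P_j\Phi$. Apply Lemma 8(b) at each time and use (10). Up to an error bounded by $C[F]_*\|\Phi\|_W^2$, the second term equals
$$-2\sum_j\int(S_{j-3}U)\,\Phi_j\,\partial_t\Phi_j=\sum_j\int(\Delta S_{j-3}U+S_{j-3}F)\,\Phi_j^2.\tag{17}$$
Exchanging the sum and the time integral is justified because $U$ is bounded and
$$\sum_j\big(4^j\|\Phi_j\|_2^2+4^{-j}\|\partial_t\Phi_j\|_2^2\big)\le C\|\Phi\|_W^2.\tag{18}$$

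By (10) and (11), $|\Delta S_{j-3}U|\le C4^j[F]_*$. So (18) controls the first part of the right side of (17).

For the other part, let $I$ be a time interval of length $4^{-j}$. Covering $\mathbb R^3$ by cubes of side $2^{-j}$ gives, for every $x$,
$$\int_I|S_{j-3}F(t,x)|\,dt\le C\int_I\int\frac{2^{3j}|F(t,y)|}{(1+2^j|x-y|)^4}\,dy\,dt\le C[F]_*.$$
The one-dimensional Sobolev inequality gives
$$\sup_{t\in I}\Phi_j(t,x)^2\le C\int_I\big(4^j\Phi_j^2+4^{-j}(\partial_t\Phi_j)^2\big)(t,x)\,dt.$$
Multiply these two bounds, integrate in $x$, and sum over a partition of $\mathbb R$ into such intervals. This yields
$$\int|S_{j-3}F|\,\Phi_j^2\le C[F]_*\big(4^j\|\Phi_j\|_2^2+4^{-j}\|\partial_t\Phi_j\|_2^2\big).$$
Summing in $j$ and using (18) completes the proof. ∎

The symbol of $\mathbb P$ has trace $2$. Hence, for scalar functions $u,v\in\mathcal Y$,
$$\sum_{j=1}^3e_j\cdot\mathcal B(ue_i,ve_j)=2\,\partial_iG(uv).$$
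It follows that
$$\|\nabla G(uv)\|_{\mathcal Y}\le3\beta\|u\|_{\mathcal Y}\|v\|_{\mathcal Y}.\tag{19}$$

**Proof of (a).** We may assume $\mathcal Y\ne\{0\}$, so that $\kappa>0$. Let $u\in\mathcal Y$ have norm $\varepsilon=\frac1{4(3\beta+\kappa)}$. By (19), the map
$$w\longmapsto\nabla G(u^2+|w|^2)$$
sends the closed ball of radius $\varepsilon$ in $\mathcal Y^3$ into itself, with Lipschitz constant at most $1/2$. Let $w$ be its fixed point and put $V=u^2+|w|^2$. Then
$$[V]_*\le2\kappa^2\varepsilon^2\le1,\qquad|\nabla GV|^2=|w|^2\le V.$$
For a test function $\Phi$, the number $X=\int V\Phi^2$ is finite. Lemma 9 gives
$$X\le C\|\Phi\|_W\big(X^{1/2}+\|\Phi\|_W\big),$$
so $X\le C\|\Phi\|_W^2$. By Lemma 6, $[u^2]\le[V]\le C$. Homogeneity proves (a).

**Proof of (b).** By (a), it suffices to show that $\|u\|_{M^{2,5}}\le C\beta\|u\|_{\mathcal Y}$.

Fix a cylinder $Q_r=Q_r(t_0,x_0)$. Choose $\eta\in C_c^\infty(Q_{2r})$ with $0\le\eta\le1$ and $\eta=1$ on $Q_r$, by rescaling a fixed cutoff. Put $\ell(x)=(x-x_0)\cdot e_1/r$. Then
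$$\eta^4=r\,\partial_1(\ell\eta^4)-r\ell\,\partial_1(\eta^4),\qquad|(\partial_t+\Delta)(\ell\eta^4)|+|(\partial_t+\Delta)(\eta^4)|\le Cr^{-2}\eta^2.$$
Since $\mathcal Y$ is a path space, the number
$$\Lambda=\sup_{\|v\|_{\mathcal Y}\le1}\|\eta^2v\|_2$$
is finite.

Let $\|u\|_{\mathcal Y}\le1$. By solidity and (19), the functions $w=\partial_1G(u^2)$ and $w'=\partial_1G(\ell1_{Q_{2r}}u^2)$ have norm at most $6\beta$ in $\mathcal Y$. For $F=u^2$ or $F=\ell1_{Q_{2r}}u^2$, and any test function $\psi$, Fubini's theorem and (1) give
$$\int F\,\partial_1\psi=\int(\partial_1GF)\,(\partial_t+\Delta)\psi.$$
Consequently,
$$\begin{aligned}\int u^2\eta^4&=r\int w\,(\partial_t+\Delta)(\ell\eta^4)-r\int w'\,(\partial_t+\Delta)(\eta^4)\\&\le Cr^{-1}|Q_{2r}|^{1/2}\big(\|\eta^2w\|_2+\|\eta^2w'\|_2\big)\le C\beta r^{3/2}\Lambda.\end{aligned}$$
Taking the supremum over $u$ gives $\Lambda^2\le C\beta r^{3/2}\Lambda$. Hence $\Lambda\le C\beta r^{3/2}$, which is the required Morrey bound. ∎

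## 6. Proofs of Theorems 3 and 4

### 6.1. Embeddings

Since $|\tau|+|\xi|^2\le\frac32\omega(\tau,\xi)$, Lemma 6 gives $\mathfrak M\subset\mathcal V$. Since $G(u^2)\le\|u\|_{L^2L^\infty}^2$, Lemma 5(d) gives $L^2L^\infty\subset\mathcal V$.

Now let $u$ have norm one in $\mathcal Y_{KT,q}$, and fix $(t,x)$ with $t>0$. For $r\le\sqrt t/2$, the definition with $T=3t/2$ and Hölder's inequality give
$$r^{-3}\int_{Q_r(t,x)}u^2\le C(r^2/t)^{1-5/q}.$$
Since $\Gamma\le Cd(\cdot,0)^{-3}$, a dyadic summation bounds the contribution of $Q_{\sqrt t/2}(t,x)$ to $G(u^2)(t,x)$ by $C_q$. Outside this cylinder, for $0<s<t$,
$$\Gamma(t-s,x-y)\le C\sqrt t\,(\sqrt t+|x-y|)^{-4}.$$
Covering $\mathbb R^3$ by cubes of side $\sqrt t$ bounds the remaining contribution by $C\|u\|_{\mathcal Y_2}^2$. Lemma 5(d) now gives the continuous embeddings $\mathcal Y_{KT}\subset\mathcal Y_{KT,q}\subset\mathcal V$. Since also $\mathcal V\subset\mathcal Y_2$,
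$$\|e^{t\Delta}u_0\|_{\mathcal V}\simeq\|u_0\|_{BMO^{-1}}.\tag{20}$$

### 6.2. Proof of Theorem 3

Existence and uniqueness follow from Theorem 1 and the contraction principle. In (2), the initial value is handled by (20), and $\mathbb F$ by Theorem 1. For $g$, Minkowski's inequality, invariance under time translation, and (20) give
$$\|Gg\|_{\mathcal V}\le\int_0^\infty\big\|1_{t>s}\,e^{(t-s)\Delta}g(s)\big\|_{\mathcal V}\,ds\le C\int_0^\infty\|g(s)\|_{BMO^{-1}}\,ds.\qquad∎$$

### 6.3. Proof of Theorem 4

The embeddings were proved in §6.1. The example is a shear flow.

**Construction.** For $j\ge1$, let $I_j=(1-2\cdot4^{-j},1-4^{-j})$. Choose disjoint intervals $A_j\subset(0,3)$ of length $j^{-3/2}$. Fix $0\ne\alpha\in C_c^\infty(0,1)$, and let $\alpha_j$ and $\zeta_j$ be its copies on $I_j$ and $A_j$ under affine changes of variable. Put
$$H=\sum_j\alpha_j(t)\zeta_j(x_1)\sin(2^jx_1),\qquad\vartheta=\partial_1H,\qquad h=(\partial_t-\partial_1^2)H.$$
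The differentiated series converge in $L^1_{\rm loc}$, and
$$\vartheta^2+|h|\le C\mu,\qquad\text{where }\ \mu(t,x)=\sum_j4^j1_{I_j}(t)1_{A_j}(x_1).$$

The function $\widetilde\mu(t,x)=\mu(1-t,x)$ vanishes for $t\le0$. It satisfies $t\widetilde\mu\le2$, and $\int\widetilde\mu(t,x)\,dt\le1$ for every $x$. Thus $\widetilde\mu^{1/2}\in\mathcal Y_{KT}\subset\mathcal V$. By Lemma 5(a), $[\mu]=[\widetilde\mu]<\infty$. Hence $\vartheta\in\mathcal V$ and $[h]<\infty$.

Set $u=\varepsilon\vartheta e_2$ and $\mathbb F=\varepsilon h\,e_1\otimes e_2$. On functions of $(t,x_1)$, the operator $T_\sigma$ depends only on $\sigma(\xi_1,0,0)$, as one sees by integrating its kernel in $x_2,x_3$. Therefore
$$G\mathbb P\operatorname{div}\mathbb F=\varepsilon(\partial_1Gh)e_2=u,\qquad\mathcal B(u,u)=0.$$
For small $\varepsilon>0$, the field $u$ is thus the solution of Theorem 3.

**Non-membership.** Put $E_J=\bigcup_{j\ge J}I_j\times A_j\times(0,1)^2$. Since $2^j|A_j|\to\infty$, for large $J$ we have
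$$\int_{E_J}\vartheta^2\ge c\sum_{j\ge J}j^{-3/2}\ge cJ^{-1/2}.$$
It remains to show that $\int_{E_J}v^2=o(J^{-1/2})$ for $v$ in each of the three spaces in the statement.

* If $v\in L^p_{\rm loc}$ with $p>2$, this follows from Hölder's inequality. Indeed, $|E_J|\le C4^{-J}$ and $E_J\subset[\frac12,1]\times[0,3]^3$.

* If $v\in L^2L^\infty$, then $\int_{E_J}v^2\le J^{-3/2}\|v\|_{L^2L^\infty}^2$.

* If $v\in\mathfrak M$, choose test functions $\lambda$ and $\phi$ with $\lambda=1$ on $[-2,2]$ and $\phi=1$ on $[0,3]^3$. Put
$$\lambda_J(t)=\frac1J\sum_{k=1}^J\lambda(4^k(1-t)).$$
Then $\lambda_J(t)\phi(x)=1$ on $E_J$, and $|\widehat{\lambda_J}(\tau)|\le CJ^{-1}\min(1,|\tau|^{-1},4^J|\tau|^{-2})$. Hence
$$\int_{E_J}v^2\le C\int(1+|\tau|)|\widehat{\lambda_J}(\tau)|^2\,d\tau\le C/J.$$

So $\vartheta$ is not in the sum of these spaces. The last assertion of Theorem 4 follows from $\mathcal Y_{KT,q}\subset L^{2q/5}_{\rm loc}$, $M^{p,5}\subset L^p_{\rm loc}$ and $L^2\mathrm A\subset L^2L^\infty$. ∎
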